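# The exact gap between diameter two properties and their weak-star counterparts in spaces of Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller, Kaasik and Ostrak constructed a space $\operatorname{Lip}_0(M)$ with the weak-star symmetric strong diameter two property whose unit ball has slices of diameter less than $1+\varepsilon$. We determine how small such slices can be. If the diameter of $M$ is $\Delta\ge3$ times its separation constant, the optimal value is exactly $2/(\Delta+1)$. It can therefore be arbitrarily small, but it is never zero. For $\Delta\geq5$, the extremal spaces we construct are biduals of almost square spaces. We also construct a single such bidual $\operatorname{Lip}_0(M)$ that has the diameter two property and convex combinations of slices of arbitrarily small diameter. Finally, every Banach space containing $c_0$ has an equivalent almost square norm whose bidual ball has a strongly exposed point.

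## 1. Introduction

### Notation

All spaces are real, $\mathbb N=\{1,2,\dots\}$, and $\mathcal U$ is a fixed free ultrafilter on $\mathbb N$. A *slice* of the unit ball $B_E$ of a Banach space $E$ is a set
$$S(F,\alpha)=\{x\in B_E:F(x)>\|F\|-\alpha\},\qquad F\in E^*,\ \alpha>0 .$$

Let $\sigma(E)$ be the infimum of the diameters of slices of $B_E$. Let $\omega(E)$ be the corresponding infimum for nonempty relatively weakly open subsets of $B_E$. The space $E$ has:

- the *slice-D2P* if $\sigma(E)=2$;
- the *D2P* if $\omega(E)=2$;
- the *SD2P* if every convex combination of slices has diameter $2$;
- the *SSD2P* if, for all slices $S_1,\dots,S_n$ and $\varepsilon>0$, there are $x_i\in S_i$ and $y\in B_E$ with $\|y\|>1-\varepsilon$ and $x_i\pm y\in S_i$ for all $i$.

Each property implies the preceding one. In a dual space, weak-star slices and weak-star open sets give the quantities $\sigma^*,\omega^*$ and the $w^*$-versions of the four properties.

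A space $X$ is *almost square* (ASQ) [1] if, for all $x_1,\dots,x_n\in S_X$ and $\varepsilon>0$, some $y\in S_X$ satisfies $\|x_i\pm y\|\le1+\varepsilon$ for all $i$. We use the standard implications
$$X\text{ is ASQ}\ \Longrightarrow\ X\text{ has the SSD2P}\ \Longrightarrow\ X^{**}\text{ has the }w^*\text{-SSD2P}.\tag{1}$$
For the first, given $F_i\in S_{X^*}$, choose $x_i\in S_X$ with $F_i(x_i)>1-\varepsilon$, and then choose $y$ as above. Then $|F_i(y)|<2\varepsilon$, so $(x_i\pm y)/(1+\varepsilon)\in S(F_i,\alpha)$ when $\varepsilon$ is small. The second holds because every weak-star slice of $B_{X^{**}}$ contains a slice of $B_X$.

Let $M$ be a metric space with base point $0$ and at least two points. The space $\operatorname{Lip}_0(M)$ consists of the Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. It is the dual of the Lipschitz-free space $\mathcal F(M)$, the closed span of the evaluations $\delta_x$. We write $B$ for the unit ball of $\operatorname{Lip}_0(M)$. On $B$, the weak-star topology is that of pointwise convergence. The *aspect ratio* of $M$ is
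$$\Delta=\frac{\operatorname{diam}M}{\inf_{x\ne y}d(x,y)}\in[1,\infty].$$

### Previous results

If $\Delta=\infty$, then $\operatorname{Lip}_0(M)$ has the SSD2P; see [8, Theorem 2.2] and [7, Theorem 2.3 and Proposition 2.4].

Haller, Kaasik and Ostrak [5] gave the first dual spaces with the $w^*$-SSD2P but without the SSD2P. Their strongest example [5, Example 3.2] is a space $\operatorname{Lip}_0(M)$ with the $w^*$-SSD2P and $\sigma\le1$. To my knowledge, this is the best previous bound. The four diameter two properties are separated from one another in Lipschitz spaces in [7] and [6]. The paper [6] also characterises the slice-D2P, the SD2P, the $w^*$-slice-D2P and the $w^*$-D2P in these spaces.

Question 5.1 of [5] asks whether there is a Banach space with the SSD2P whose bidual lacks it. I know of no earlier answer.

For general Banach spaces, Becerra Guerrero, López-Pérez and Rueda Zoca proved that every space containing $c_0$ has an equivalent ASQ norm [3]. They also proved that every such space has an equivalent norm with the D2P and with convex combinations of slices of arbitrarily small diameter [2].

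### New results

In the main theorem, $\sigma,\omega,\sigma^*,\omega^*$ refer to $\operatorname{Lip}_0(M)$.

**Theorem 1.**

**(a)** *If $M$ has aspect ratio $\Delta<\infty$, then*
$$\sigma\ge\frac{2\sigma^*}{2\Delta+\sigma^*},\qquad \omega\ge\frac{2\omega^*}{2\Delta+\omega^*}.$$

**(b)** *For every $\Delta\ge5$ and $0<t\le2$, there is a countable $M$ of aspect ratio $\Delta$ with*
$$\sigma^*=\omega^*=t,\qquad \sigma=\omega=\frac{2t}{2\Delta+t}.$$
*Moreover, $\mathcal F(M)=X^*$ isometrically for a space $X$ isomorphic to $c_0$. If $t=2$, then $X$ is ASQ, so $\operatorname{Lip}_0(M)=X^{**}$ has the $w^*$-SSD2P.*

**(c)** *Let $\Delta\ge3$. Among metric spaces of aspect ratio $\Delta$ for which $\operatorname{Lip}_0(M)$ has the $w^*$-SSD2P, the minimum of $\sigma$ and the minimum of $\omega$ both equal*
$$\frac{2}{\Delta+1}.$$

Thus the bound $1$ of [5] can be replaced by any positive number, even in a bidual space. We do not claim that (a) is optimal for $\Delta<3$. The bound cannot be replaced by $0$:

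**Corollary 2.** *For any $M$, the ball $B$ has slices of arbitrarily small diameter if and only if it has weak-star slices of arbitrarily small diameter. A point of $B$ has relative weak neighbourhoods of arbitrarily small diameter if and only if it has such relative weak-star neighbourhoods.*

For convex combinations of slices there is no such obstruction.

**Theorem 3.** *There is a countable metric space $M$, with nonzero distances $1$ and $2$, such that:*

1. *$\mathcal F(M)=X^*$ isometrically for an ASQ space $X$, so $\operatorname{Lip}_0(M)$ has the $w^*$-SSD2P;*
2. *$B$ contains convex combinations of slices of arbitrarily small diameter;*
3. *$\operatorname{Lip}_0(M)$ has the D2P.*

Outside the class of Lipschitz spaces, the obstruction disappears for slices too.

**Theorem 4.** *Every Banach space containing an isomorphic copy of $c_0$ has an equivalent ASQ norm whose bidual unit ball has a strongly exposed point.*

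The hypothesis is necessary, since ASQ spaces contain $c_0$ [1]. By (1), each of Theorems 1(b), 3 and 4 answers [5, Question 5.1] affirmatively. In Section 7 we also answer [5, Question 5.2] and the duality question of [9] behind it.

## 2. The lower bounds

Let $r=\inf_{x\neq y}d(x,y)>0$, $R=\operatorname{diam}M<\infty$ and $\Delta=R/r$. Then $\operatorname{Lip}_0(M)$ consists of all bounded functions vanishing at $0$, and
$$\|f\|_\infty\le R\|f\|,\qquad \|f\|\le \frac2r\|f\|_\infty .\tag{2}$$
Write $\mathbf 1_x$ for the indicator of $\{x\}$. Testing on finite sums $\sum\pm\mathbf 1_x$ gives
$$\sum_{x\ne0}|F(\mathbf 1_x)|\le \frac2r\|F\|\qquad(F\in\operatorname{Lip}_0(M)^*).\tag{3}$$

Let $f\in B$, let $N\subset M$ be finite with $0\in N$, and let $\eta>0$. Define
$$P(f,N)=\{g\in B: g=f\text{ on }N,\text{ and }g\text{ differs from }f\text{ at no more than two points}\},$$
$$V(f,N,\eta)=\{g\in B:|g-f|<\eta\text{ on }N\}.$$
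The set $V(f,N,\eta)$ is a relative weak-star neighbourhood of $f$. The key lemma bounds its diameter using only two-point perturbations.

**Lemma 5.** *If $\operatorname{diam}P(f,N)\le D<1$, then*
$$\operatorname{diam}V(f,N,\eta)\le\frac{2\Delta D}{2-D}+\frac{4\eta}{r}.$$

*Proof.* Write $P=P(f,N)$. For $x\notin N$, put
$$U(x)=\inf_{z\ne x}\big(d(x,z)+f(z)-f(x)\big),\qquad L(x)=\inf_{z\ne x}\big(d(x,z)+f(x)-f(z)\big).$$
These nonnegative numbers measure how far $f(x)$ can be raised or lowered. Put $U=L=0$ on $N$, and let $I=U+L$. Then $f+s\mathbf 1_x\in P$ whenever $-L(x)\le s\le U(x)$.

**Step 1.** We show that, if $x\ne y$ and $f(x)\ge f(y)$, then
$$I(x)+U(y)\le D\,d(x,y),\qquad L(x)+I(y)\le D\,d(x,y).\tag{4}$$

For $0\le\lambda\le1$, let $g_\lambda=f-\lambda L(x)\mathbf 1_x+\lambda U(y)\mathbf 1_y$. This function satisfies the $1$-Lipschitz inequality on every pair other than possibly $\{x,y\}$. On that pair,
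$$-\lambda\big(L(x)+U(y)\big)\le g_\lambda(x)-g_\lambda(y)\le d(x,y).$$
Hence $g_\lambda\in P$ whenever $\lambda(L(x)+U(y))\le d(x,y)$. If equality held here for some $\lambda\in[0,1]$, then $\|g_\lambda-f\|\ge1>D$, which is impossible. So $L(x)+U(y)<d(x,y)$ and $g_1\in P$.

Comparing $g_1$ on the pair $\{x,y\}$ with $f+U(x)\mathbf 1_x\in P$ and with $f-L(y)\mathbf 1_y\in P$ gives the two inequalities in (4). In particular, $I(x)\le D\,d(x,z)$ for all distinct $x,z$.

**Step 2.** Fix $x_0\notin N$ and $0<\theta<(1-D)r/2$. We construct a chain through $x_0$ with both ends in $N$.

For $i\ge0$, as long as $x_i\notin N$, choose $x_{i+1}\ne x_i$ with
$$f(x_{i+1})-f(x_i)\ge d(x_i,x_{i+1})-L(x_i)-\theta .\tag{5}$$
For $i\le0$, as long as $x_i\notin N$, choose $x_{i-1}\ne x_i$ with
$$f(x_i)-f(x_{i-1})\ge d(x_{i-1},x_i)-U(x_i)-\theta .\tag{6}$$
By Step 1, all these increments are at least $(1-D)r/2$. The oscillation of $f$ is at most $R$, so both constructions stop. We obtain points $x_{-n},\dots,x_m$ along which $f$ increases, with $x_{-n},x_m\in N$ and
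$$m+n\le K:=\frac{2\Delta}{1-D}.$$

**Step 3.** Put
$$\ell=\sum_{i=-n}^{m-1}d(x_i,x_{i+1}),\qquad E=\ell-\big(f(x_m)-f(x_{-n})\big).$$
Then $\ell\le E+R$. Let $w_i=U(x_i)$ for $i<0$, let $w_0=I(x_0)$, and let $w_i=L(x_i)$ for $i>0$.

We have $w_{-n}=w_m=0$, and (4) gives $w_i+w_{i+1}\le D\,d(x_i,x_{i+1})$. Hence $2\sum_iw_i\le D\ell$. Summing (5) and (6) yields
$$E\le\sum_i w_i+K\theta\le\frac D2(E+R)+K\theta,\qquad\text{so}\qquad E\le\frac{DR+2K\theta}{2-D}.$$

For $g,h\in V(f,N,\eta)$, we have
$$g(x_0)-h(x_0)\le g(x_{-n})+d(x_{-n},x_0)-h(x_m)+d(x_0,x_m)\le E+2\eta .$$
Let $\theta\to0$ and interchange $g$ and $h$. Since $x_0\notin N$ was arbitrary and $|g-h|<2\eta$ on $N$, we get
$$\|g-h\|_\infty\le \frac{DR}{2-D}+2\eta .$$
Now apply (2). ∎

### Proof of Theorem 1(a)

Put $\varphi(t)=2t/(2\Delta+t)$. This function is strictly increasing and at most $1$ on $[0,2]$. For $0\le D<1$, the inequality $\varphi(t)\le D$ is equivalent to $t\le2\Delta D/(2-D)$. Since $\varphi\le1$, we only need to consider sets of diameter $D<1$.

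*Weakly open sets.* Let $W\subset B$ be relatively weakly open of diameter $D<1$, and let $f\in W$. For $g\in P(f,N)$ and $F\in\operatorname{Lip}_0(M)^*$,
$$|F(g-f)|\le4R\sup_{x\notin N}|F(\mathbf 1_x)|.\tag{7}$$
By (3), there is therefore a finite $N\ni0$ with $P(f,N)\subset W$. By Lemma 5, for every $\eta>0$ the point $f$ has a relative weak-star neighbourhood of diameter at most $2\Delta D/(2-D)+4\eta/r$. Thus $\varphi(\omega^*)\le D$.

*Slices.* Let $S(F,\alpha)$ have diameter $D<1$. By (3) and (7), there is a finite $N\ni0$ such that
$$P(f,N)\subset S(F,\alpha)\qquad\text{for every }f\in S(F,\alpha/2).\tag{8}$$

Let $Y=\operatorname{span}\{\delta_x:x\in N\}$. The function $p(\nu)=\|F+\nu\|$ is convex on the finite-dimensional space $Y$, so it is differentiable at some $\nu$ with $\|\nu\|<\alpha/8$. Put $G=F+\nu$. Then $S(G,\beta)\subset S(F,\alpha/2)$ for $0<\beta\le\alpha/4$.

Suppose that $g_k\in B$ and $G(g_k)\to\|G\|$. Then
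$$p(\nu+\mu)\ge p(\nu)+\limsup_k\mu(g_k)\qquad(\mu\in Y).$$
So every cluster point of $(g_k|_Y)$ in $Y^*$ is a subgradient of $p$ at $\nu$, and hence $g_k|_Y\to p'(\nu)$. Consequently, given $\eta>0$, we can choose $\beta\le\alpha/4$ so that any two members of $S(G,\beta)$ differ by less than $\eta$ on $N$.

Fix $f\in S(G,\beta)$. The set $B\setminus V(f,N,\eta)$ is the union of the finitely many weak-star compact convex sets
$$\{g\in B:\pm(g(x)-f(x))\ge\eta\},\qquad x\in N.$$
Its convex hull $C$ is therefore weak-star compact. Each of these sets lies in the convex set $B\setminus S(G,\beta)$, so $f\notin C$.

Separating $f$ from $C$ gives a weak-star slice contained in $V(f,N,\eta)$. (If $C$ is empty, any weak-star slice will do.) By (8) and Lemma 5,
$$\sigma^*\le \frac{2\Delta D}{2-D}+\frac{4\eta}r.$$
Letting $\eta\to0$ gives $\varphi(\sigma^*)\le D$. ∎

### Proof of Corollary 2

If $\Delta<\infty$, the nontrivial implications were proved above. If $\Delta=\infty$, then $\operatorname{Lip}_0(M)$ has the SSD2P, as recalled in the introduction. All the sets in question then have diameter $2$. ∎

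## 3. Almost square preduals

Preduals of $\mathcal F(M)$ consisting of functions continuous for an auxiliary compact topology appear in [4]. The next lemma is of this type, and we prove it directly.

Let $M$ be countably infinite with finite aspect ratio. Suppose that $0\in Z\subset M_1\subset M_2\subset\cdots$ are finite sets with union $M$, and that $\pi:M\to Z$ fixes $Z$ pointwise. Define
$$\pi_n(x)=\begin{cases}x,&x\in M_n,\\ \pi(x),&x\notin M_n,\end{cases}\qquad Q_nf=f\circ\pi_n .$$

**Lemma 6.** *Suppose that every $\pi_n$ is $1$-Lipschitz, and let*
$$X=\{f\in\operatorname{Lip}_0(M):f-f\circ\pi\in c_0(M)\}.$$
*Then $X$ is isomorphic to $c_0$, and $X^*=\mathcal F(M)$ isometrically under the natural pairing.*

*Suppose also that there are finitely supported norm-one functions $y_n$, vanishing on $Z$, such that $\|Q_nf\pm y_n\|\le1$ for all $f\in B$ and all $n$. Then $X$ is ASQ.*

*Proof.* Define a bounded operator $T:\ell_1(M\setminus\{0\})\to\mathcal F(M)$ by
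$$Te_z=\delta_z\quad(z\in Z\setminus\{0\}),\qquad Te_x=\delta_x-\delta_{\pi(x)}\quad(x\notin Z).$$
By (2), $T^*$ is an isomorphism of $\operatorname{Lip}_0(M)$ onto $\ell_\infty(M\setminus\{0\})$, and it maps $X$ onto $c_0(M\setminus\{0\})$. Hence $T$ is a surjective isomorphism, and the restriction map $\mathcal F(M)\to X^*$ is bijective.

For $f\in B$, the functions $Q_nf$ belong to $B_X$ and converge pointwise to $f$. Thus $B_X$ is weak-star dense in $B$, and the restriction map is isometric.

If $f\in B_X$, then $Q_nf\to f$ uniformly, and hence in norm by (2). Under the additional hypothesis, $y_n\in S_X$ and $\limsup_n\|f\pm y_n\|\le1$ for every $f\in B_X$. So $X$ is ASQ. ∎

## 4. The extremal spaces

We now prove Theorem 1(b) and (c). Here and in Section 5 we use an idea from [5]: the $k$-th point of one sequence is joined to the tail of another sequence, and an ultrafilter limit controls that tail.

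Assume either that $\Delta\ge5$ and $0<t\le2$, or that $\Delta\ge3$ and $t=2$. Put
$$e=\frac t4,\qquad a=\frac{\Delta+2e}{4}.$$
Then $\Delta=4a-2e$ and $a\ge1\ge2e$. If $\Delta\ge5$, then also $a-e\ge1$.

Let $M$ consist of the base point $z_0$, four further points $z_1,\dots,z_4$, and points $u_k,c_k,v_k$ for $k\in\mathbb N$. Give $M$ the shortest-path metric of the following weighted graph.

| Edges | Length |
|---|---|
| $z_0z_1,\ z_3z_4,\ z_0u_k,\ z_4v_k$ | $a$ |
| $z_1z_2,\ z_2z_3$ | $a-e$ |
| $z_0v_k,\ z_4u_k$ | $3a-e$ |
| $c_kz_1,\ c_kz_3$, and $c_ku_l,\ c_kv_l$ for $k\le l$ | $a$ |
| $c_{2k-1}c_{2k}$ | $1$ |

An upper bound for the Lipschitz constant of a map on $M$ can be checked on the edges, using their assigned lengths. In particular, the following function $h$ belongs to $B$.

| $x$ | $z_0$ | $z_1$ | $z_2$ | $z_3$ | $z_4$ | $u_k$ | $c_k$ | $v_k$ |
|---|---|---|---|---|---|---|---|---|
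| $h(x)$ | $0$ | $a$ | $2a-e$ | $3a-2e$ | $4a-2e$ | $a-e$ | $2a-e$ | $3a-e$ |

### The aspect ratio

The function $h$ and the path $z_0z_1z_2z_3z_4$ show that $d(z_i,z_j)=|h(z_i)-h(z_j)|$. In particular, $d(z_0,z_4)=\Delta$.

Each $c_k$ is within $2a$ of every $z_i$ and every $c_l$. The point $c_1$ is within $a$ of every $u_k$ and $v_k$, so it is within $2a$ of every point of $M$. Hence $u_k$ and $v_k$ are within $3a\le\Delta$ of every point. Therefore $\operatorname{diam}M=\Delta$.

If $\Delta\ge5$, the shortest edge has length $1$, so the aspect ratio of $M$ is $\Delta$.

### Small slices

Define $G\in\operatorname{Lip}_0(M)^*$ by
$$G(g)=g(z_4)+\lim_{\mathcal U}g(v_k)+\lim_{\mathcal U}\big(g(z_4)-g(u_k)\big).$$
On $B$, the three summands are at most $\Delta$, $3a-e$ and $3a-e$, respectively. The function $h$ attains all three bounds. Thus every $g\in S(G,\delta)$ satisfies
$$g(z_4)>\Delta-\delta,\qquad \lim_{\mathcal U}g(v_k)>3a-e-\delta,\qquad \lim_{\mathcal U}g(u_k)<a-e+\delta .$$

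Comparing the values of $g$ at $z_i$, $u_k$ and $v_k$ with its values at $z_0$ and $z_4$, we obtain
$$(g-h)(z_i)\in[-\delta,0],\qquad (g-h)(u_k)\in[-\delta,e],\qquad (g-h)(v_k)\in[-e-\delta,0].$$
Since $c_k$ is joined to $u_l$ and $v_l$ for all $l\ge k$, we also have
$$\lim_{l,\mathcal U}g(v_l)-a\le g(c_k)\le\lim_{l,\mathcal U}g(u_l)+a .$$
Hence $(g-h)(c_k)\in[-\delta,\delta]$.

Two members of $S(G,\delta)$ therefore differ by at most $e+\delta$ at the points $u_k,v_k$, and by at most $2\delta$ elsewhere. No edge has both ends among the points $u_k,v_k$, and edges with one such end have length at least $a$. All other edges have length at least $1/2$. Consequently,
$$\operatorname{diam}S(G,\delta)\le\max\Big\{\frac{e+3\delta}{a},\,8\delta\Big\}.$$
Letting $\delta\to0$ gives
$$\sigma\le\frac ea=\frac{2t}{2\Delta+t}.\tag{9}$$

### Large weak-star open sets

In the setting of Section 3, take
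$$Z=\{z_0,\dots,z_4\},\qquad M_n=Z\cup\{u_k,c_k,v_k:k\le2n\},$$
and let $\pi(u_k)=z_1$, $\pi(c_k)=z_2$ and $\pi(v_k)=z_3$.

The map $\pi_n$ fixes the edges inside $M_n$. It acts on the remaining edges as follows.

1. For $k>2n$, the edges $z_0u_k$ and $z_4v_k$ go to edges of length $a$.
2. For $k>2n$, the edges $z_0v_k$ and $z_4u_k$ go to pairs at distance $3a-2e$.
3. For $k\le2n<l$, the edges $c_ku_l$ and $c_kv_l$ go to $c_kz_1$ and $c_kz_3$, of length $a$.
4. For $k>2n$, each of $c_kz_1$, $c_kz_3$, $c_ku_l$, $c_kv_l$ (with $l\geq k$) goes to $z_2z_1$ or $z_2z_3$, of length $a-e$.
5. For $k>n$, the edge $c_{2k-1}c_{2k}$ collapses to $z_2$.

Thus $\pi_n$ is $1$-Lipschitz. Put
$$y_n=e(\mathbf 1_{c_{2n+1}}-\mathbf 1_{c_{2n+2}}).$$
Then $\|y_n\|\ge2e$, and we claim that
$$\|Q_nf\pm y_n\|\le1\qquad(f\in B).\tag{10}$$
Indeed, $y_n$ affects only edges of types 4 and 5. On an edge of type 4, the increment of $Q_nf\pm y_n$ has absolute value at most $(a-e)+e=a$. On an edge of type 5, it has absolute value at most $2e\le1$.

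Both sequences $Q_nf\pm y_n$ converge pointwise to $f$. Hence every relative weak-star neighbourhood of $f$ has diameter at least $4e$, and
$$\sigma^*\ge\omega^*\ge t.\tag{11}$$

### Proof of Theorem 1(b)

Let $\Delta\ge5$, and recall that $\varphi(t)=2t/(2\Delta+t)$. Part (a), (9) and (11) give
$$\varphi(t)\le\varphi(\omega^*)\le\omega\le\sigma\le\varphi(t),\qquad \varphi(t)\le\varphi(\sigma^*)\le\sigma\le\varphi(t).$$
Since $\varphi$ is strictly increasing, the asserted equalities follow.

Lemma 6 supplies the space $X$. If $t=2$, then $\|y_n\|\geq 1$, and (10) with $f=0$ gives $\|y_n\|=1$. So $X$ is ASQ by (10) and Lemma 6. ∎

### Proof of Theorem 1(c)

The $w^*$-SSD2P gives $\sigma^*=\omega^*=2$, so the lower bound follows from (a). For $\Delta\ge5$ it is attained, by (b).

For $3\le\Delta<5$, take the space $M$ above with $t=2$, and let $M'=M\setminus\{z_2\}$ with the inherited metric. A path in $M$ between distinct points of $M'$ either contains an edge of length at least $1$, or contains both edges at $z_2$. Those two edges have total length $2a-1\ge1$. Hence the smallest distance in $M'$ is $d(c_1,c_2)=1$, and $M'$ has aspect ratio $\Delta$.

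By McShane's extension theorem, restriction maps $B$ onto the unit ball of $\operatorname{Lip}_0(M')$. The functional $G$ factors through restriction. The corresponding slices for $M'$ are therefore the images of the slices $S(G,\delta)$, and (9) holds for $M'$.

Finally, for every $f\in B$, the functions $(Q_nf\pm y_n)|_{M'}$ lie in the unit ball and converge weak-star to $f|_{M'}$. The functions $y_n|_{M'}$ have norm one and do not depend on $f$. Thus $\operatorname{Lip}_0(M')$ has the $w^*$-SSD2P. ∎

## 5. Proof of Theorem 3

Let
$$M=\{0\}\cup\{c_k:k\in\mathbb N\}\cup\bigcup_{j\in\mathbb N}A_j,\qquad A_j=\{b_{j,l}:l\in\mathbb N\}.$$
Declare the following pairs adjacent:

- $0$ and any other point;
- any point of $A_i$ and any point of $A_j$, when $i\ne j$;
- $c_k$ and $b_{j,l}$, when $k\le l$.

Adjacent points have distance $1$, and other distinct points have distance $2$. This is the graph metric, so Lipschitz constants can be computed on adjacent pairs.

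**The predual.** Take $Z=\{0\}$ and $M_n=\{0\}\cup\{c_k,b_{j,l}:j,k,l\le n\}$. Since $0$ is adjacent to every other point, each $\pi_n$ is $1$-Lipschitz. For $f\in B$, the function $Q_nf$ vanishes at $c_{n+1}$ and at all its neighbours. Hence Lemma 6 applies with $y_n=\mathbf 1_{c_{n+1}}$. This proves assertion 1.

**Small convex combinations of slices.** Define
$$F_j(f)=\lim_{l,\mathcal U}\big(f(b_{j,2l})-f(b_{j,2l-1})\big).$$
Then $\|F_j\|=2$. The norm is attained at the function equal to $(-1)^l$ at $b_{j,l}$ and to $0$ outside $A_j$.

Every $f\in B$ satisfies $|f|\le1$. So, if $f\in S(F_j,\delta)$, then
$$\lim_{l,\mathcal U}f(b_{j,2l})>1-\delta,\qquad \lim_{l,\mathcal U}f(b_{j,2l-1})<-1+\delta .$$
Every point outside $A_j$ is adjacent to all but finitely many points of $A_j$. It follows that $|f|<\delta$ outside $A_j$.

The sets $A_j$ are disjoint. Thus every member of $\frac1n\sum_{j=1}^nS(F_j,\delta)$ has supremum norm at most $1/n+\delta$. By (2), this convex combination has diameter at most $4/n+4\delta$. This proves assertion 2.

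**The D2P.** Fix $f\in B$, and put
$$\gamma_l=\max\Big\{\sup_k f(c_k)-\max_{k\le l}f(c_k),\ \min_{k\le l}f(c_k)-\inf_kf(c_k)\Big\}.$$
Then $\gamma_l$ decreases to $0$. We claim that there are an index $i$ and an interval $J=[p,q]$, with $0\in J\subset[-1,1]$, such that
$$|s-f(x)|\le1\qquad(s\in J,\ x\notin A_i),\tag{12}$$
$$\operatorname{dist}(f(b_{j,l}),J)\le\gamma_l\qquad(j,l\in\mathbb N).\tag{13}$$

If $\sup f-\inf f\le1$, take $i=1$ and $J=[\inf f,\sup f]$.

Suppose now that $\sup f-\inf f>1$. Put
$$J_j=\Big[\sup_{M\setminus A_j}f-1,\ \inf_{M\setminus A_j}f+1\Big],$$
so that $0\in J_j\subset[-1,1]$. There is at most one $j$ with $\sup_{M\setminus A_j}f<\sup f$, and for that $j$ we have $\sup_{A_j}f=\sup f$. The analogous statement holds for the infimum.

If both exceptional indices exist, they coincide. Otherwise, adjacency between the two corresponding sets would give $\sup f-\inf f\le1$. Thus there is an index $i$ such that
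$$J_j=[\sup f-1,\inf f+1]\subset J_i\qquad(j\ne i).$$

Take $J=J_i$. Then (12) holds by definition. The point $b_{j,l}$ is adjacent to every point outside $A_j$ except the $c_k$ with $k>l$. Hence $\operatorname{dist}(f(b_{j,l}),J_j)\le\gamma_l$, which gives (13) and proves the claim.

Define $f_k^\pm$ by changing $f$ only at $c_k$ and $b_{i,k}$:
$$\big(f_k^+(c_k),f_k^+(b_{i,k})\big)=(p+1,p),\qquad \big(f_k^-(c_k),f_k^-(b_{i,k})\big)=(q-1,q).$$
On the adjacent pair $c_k,b_{i,k}$, their increments are $1$ and $-1$. Therefore $\|f_k^+-f_k^-\|\ge2$.

On the other edges at $b_{i,k}$, the increments have absolute value at most $1$, by (12). Both $p+1$ and $q-1$ are within $1$ of every point of $J$, including $0$. By (13), the increments on the other edges at $c_k$ therefore have absolute value at most $1+\gamma_k$.

Thus $f_k^\pm/(1+\gamma_k)\in B$. By (3), both sequences converge weakly to $f$. Every relative weak neighbourhood of $f$ therefore has diameter $2$. ∎

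## 6. Proof of Theorem 4

An equivalent norm on a subspace extends to an equivalent norm on the whole space. So we may assume that $X$ contains a subspace $Y$ isometric to $c_0$, with unit vector basis $(e_n)$.

Extend the coordinate functionals of $Y$ to norm-one functionals $e_n^*$ on $X$. Write $x_n=e_n^*(x)$ and $q(x)=\operatorname{dist}(x,Y)$. For $y\in Y$, we have $|x_n|\le\|x-y\|+|y_n|$ and $\|y\|\le\|x-y\|+\sup_n|x_n|$. Hence
$$\limsup_n|x_n|\le q(x),\qquad \|x\|\le2q(x)+\sup_n|x_n|.\tag{14}$$

Put
$$\psi_n(x)=x_{2n}-x_{2n-1}-\lim_{k,\mathcal U}(x_{2k}-x_{2k-1}).$$
Subtracting an ultrafilter limit, a device used in [3], ensures that $\lim_{\mathcal U}\psi_n(x)=0$ for every $x\in X$. Define
$$\rho(x)=\max\Big\{6q(x),\ \ q(x)+\sup_n|x_n|,\ \ \frac12\sup_{n<m}|3x_m-x_n|,\ \ 6\sup_n|\psi_n(x)|\Big\}.$$
By (14), $\frac12\|x\|\le\rho(x)\le24\|x\|$. So $\rho$ is an equivalent norm.

**The norm $\rho$ is ASQ.** Let $y^k=e_{2k}/6$. Then $\rho(y^k)=1$. Fix $x$ with $\rho(x)\le1$, and put $\beta_k=\sup_{n\ge2k}|x_n|$. By (14),
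$$\lim_k\beta_k\le q(x)\le\tfrac16.$$

Adding $\pm y^k$ to $x$ does not change $q(x)$. The only expressions in the definition of $\rho$ that change have the following upper bounds.

| Expression at $x\pm y^k$ | Upper bound |
|---|---|
| second term, $n=2k$ | $\frac16+\beta_k+\frac16$ |
| third term, $m=2k$ | $\frac32(\beta_k+\frac16)+\frac12$ |
| third term, $n=2k$ | $\frac32\beta_k+\frac12(\beta_k+\frac16)$ |
| fourth term, $n=k$ | $1+6\lvert\psi_k(x)\rvert$ |

Each bound has limit at most $1$ along $\mathcal U$. Hence $\lim_{\mathcal U}\rho(x\pm y^k)\le1$. Since $\mathcal U$ is closed under finite intersections, $(X,\rho)$ is ASQ.

**A strongly exposed point.** Let $K$ be the unit ball of $(X,\rho)^{**}$. For $w\in X^{**}$, put $w_n=w(e_n^*)$ and, using the original norm,
$$\bar q(w)=\operatorname{dist}(w,Y^{\perp\perp})=\sup\{w(\phi):\phi\in Y^\perp,\ \|\phi\|\le1\}.$$
On $Y^{\perp\perp}\cong\ell_\infty$, the original bidual norm is $\sup_n|w_n|$. The argument for (14) therefore gives
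$$\|w\|\le2\bar q(w)+\sup_n|w_n|\qquad(w\in X^{**}).\tag{15}$$

We have $\rho(e_1+\dots+e_{2N})=1$ for every $N$. The weak-star limit $z$ of these vectors lies in $K\cap Y^{\perp\perp}$, and $z_n=1$ for all $n$.

The functionals $e_n^*+\phi$, with $\phi\in Y^\perp$ and $\|\phi\|\le1$, are dominated by $\rho$. So are the functionals $(3e_m^*-e_n^*)/2$ with $n<m$. Thus every $w\in K$ satisfies
$$w_n+\bar q(w)\le1\quad(n\in\mathbb N),\qquad 3w_m-w_n\le2\quad(n<m).\tag{16}$$

Define $\Phi\in X^{***}$ by $\Phi(w)=\lim_{\mathcal U}w_n$. Then $\Phi\le1$ on $K$, and $\Phi(z)=1$. Given $w\in K$, put $\alpha=1-\Phi(w)$. From (16) and its limits along $\mathcal U$, we get
$$\bar q(w)\le\alpha,\qquad 1-3\alpha\le w_n\le1\quad(n\in\mathbb N).$$
Since $\bar q(w-z)=\bar q(w)$, inequality (15) yields
$$\|w-z\|\le5\big(1-\Phi(w)\big)\qquad(w\in K).$$
So $\Phi$ strongly exposes $K$ at $z$. ∎

## 7. The dual form of the SSD2P

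Following Ostrak [9], a Banach space $E$ is *decomposably octahedral* (DOH) if, for every finite $A\subset S_E$ and $\varepsilon>0$, there is $y\in S_E$ such that
$$\sum_{i=1}^n\big(\|a_ix_i+y_i\|+\|b_ix_i-y_i\|\big)\ge(1-\varepsilon)\Big(\sum_{i=1}^n(a_i+b_i)+2\Big)$$
whenever $x_i\in A$, $a_i,b_i\ge0$ and $y_1+\dots+y_n=y$.

Ostrak proved that $E$ is DOH whenever $E^*$ has the $w^*$-SSD2P [9, Proposition 2.1]. He proved the converse for Lipschitz-free spaces and asked whether it always holds. Question 5.2 of [5] asks whether $\operatorname{Lip}_0(M)$ has the SSD2P whenever its dual is DOH. Both answers are affirmative.

**Proposition 7.** *Let $X$ be a Banach space.*

1. *$X$ is DOH if and only if $X^*$ has the $w^*$-SSD2P.*
2. *$X^*$ is DOH if and only if $X$ has the SSD2P.*

*Proof.* The "if" directions follow from Ostrak's result and (1).

For the converses, let $(E,H)$ be either $(X,X^*)$ or $(X^*,X)$, and suppose that $E$ is DOH. Fix $x_1,\dots,x_n\in S_E$ and $\alpha>0$. Choose $\varepsilon>0$ with $(2n+2)\varepsilon<\alpha$, and take $y$ from the definition of DOH for $A=\{x_1,\dots,x_n\}$. Consider the closed subspaces
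$$V=\Big\{(v_i,-v_i)_{i\le n}:\sum_iv_i=0\Big\}\subset\ell_1^{2n}(E),$$
$$W=\{(f_i+g,f_i-g)_{i\le n}:f_i,g\in H\}\subset\ell_\infty^{2n}(H).$$
In the first case $W=V^\perp$, and in the second $V=W^\perp$. In both cases, the Hahn–Banach theorem gives
$$\operatorname{dist}(\xi,V)=\sup_{w\in B_W}\langle w,\xi\rangle\qquad(\xi\in\ell_1^{2n}(E)).$$

Take $\xi=(x_i+y/n,\ x_i-y/n)_{i\le n}$. The DOH inequality with $a_i=b_i=1$ gives $\operatorname{dist}(\xi,V)>2n+2-\alpha$. Hence there are $f_i,g\in H$ with $\|f_i\pm g\|\le1$ and
$$\sum_{i=1}^n\big(\langle f_i+g,x_i\rangle+\langle f_i-g,x_i\rangle\big)+2\langle g,y\rangle>2n+2-\alpha .$$
We have $\|g\|\le1$, so each pairing on the left is at most $1$. Each therefore exceeds $1-\alpha$. Thus $\|g\|>1-\alpha$, and $f_i\pm g$ belong to the slice of $B_H$ determined by $x_i$ and $\alpha$. By convexity, so does $f_i$. ∎
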